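\documentclass[11pt,reqno]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}

\title[Twisted equivalences of elliptic and bielliptic surfaces]{Twisted derived equivalences of \linebreak elliptic and bielliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand \O {\mathcal O}
\newcommand \C {\mathbb C}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\newcommand \PP {\mathbb P}

\DeclareMathOperator \Br {Br}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \Gal {Gal}
\DeclareMathOperator \Spec {Spec}
\DeclareMathOperator \SL {SL}

\newtheorem {thm} {Theorem}
\newtheorem* {cor*} {Corollary}
\newtheorem {prop} {Proposition} [section]
\theoremstyle{definition}
\newtheorem {rmk} [prop] {Remark}

\begin{document}

\begin{abstract}
We determine the twisted Fourier--Mukai partners of every complex projective surface that is not K3, abelian, or Enriques, those three cases being known. An elliptic surface with a Brauer class is encoded by a pair of torsors, on which equivalences act through $\SL_2(\Z)$, subject to one condition at each multiple fiber. A twisted bielliptic surface has up to two partners besides itself, and they need not be homeomorphic to it. The proofs use the Galois action on twisted K-theory and a parity constraint from index theory.
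\end{abstract}

\maketitle

\section*{Introduction}

A \emph{twisted surface} is a smooth complex projective surface $X$ together with a class $\alpha \in \Br(X)$. A \emph{partner} of it is a smooth projective variety $Y$ with a class $\beta \in \Br(Y)$ such that there is a $\C$-linear exact equivalence $D^b(X,\alpha) \cong D^b(Y,\beta)$. When both classes vanish, the partners were found by Bridgeland and Maciocia \cite{bm} and Kawamata \cite{kawamata}. With Brauer classes allowed, partners of K3 and abelian surfaces are described by Hodge theory \cite{hs,lz}, and an Enriques surface has no partner but itself \cite{aw}. The bielliptic case has remained open: Honigs, Lieblich, and Tirabassi \cite{hlt} treat it only without twisting, while \cite{bftv} studies the Brauer groups involved. We settle this case and all the remaining ones.

Let $C$ be a smooth projective curve with function field $K$, and let $E$ be an elliptic curve over $K$. For $c \in C$, let $K_c$ be the fraction field of the henselization $\O^h_{C,c}$, and for $\xi \in H^1(K,E)$ let $\xi_c$ be its image in $H^1(K_c,E)$. Call a pair $(\xi,\eta)$ of elements of $H^1(K,E)$ \emph{admissible} if
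\[ \eta_c \in \Z\xi_c \qquad \text{for all } c \in C. \]
Let $X_\xi \to C$ be the relatively minimal model of the torsor $\xi$. We will see that an admissible pair determines a class $\alpha_\eta \in \Br(X_\xi)$, and that every class arises from some $\eta$, unique modulo $\xi$.

\begin{thm} \label{elliptic_thm}
\leavevmode
\begin{enumerate}
\item[(a)] If $(\xi,\eta)$ and $(\xi',\eta')$ are admissible pairs in the same $\SL_2(\Z)$-orbit, then $D^b(X_\xi,\alpha_\eta) \cong D^b(X_{\xi'},\alpha_{\eta'})$.
\item[(b)] Let $(X,\alpha)$ be a twisted surface with $K_X$ not numerically trivial, and let $(Y,\beta)$ be a partner. Then either $(X,\alpha) \cong (Y,\beta)$, or the two are related as in \emph{(a)}.
\end{enumerate}
\end{thm}

Now let $X$ be bielliptic, and let $J \to C$ be the Jacobian of its Albanese fibration. There are no multiple fibers, so the pair attached to $(X,\alpha)$ lies in the Tate--Shafarevich group. This is $\Br(J)$, which is $(\Z/2)^2$, $\Z/3$, $\Z/2$, or $0$. Let $H(X,\alpha) \subset \Br(J)$ be the subgroup generated by the pair.

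\begin{thm} \label{bielliptic_thm}
Let $X$ be a bielliptic surface. Then $(Y,\beta)$ is a partner of $(X,\alpha)$ if and only if $Y$ is bielliptic and there is an isomorphism between the Jacobians of the two Albanese fibrations that takes $H(X,\alpha)$ to $H(Y,\beta)$. Thus the derived equivalence classes are:
\begin{itemize}
\item for $H = 0$, the untwisted surface $J$ alone;
\item for $H = \Z\xi$ of order $2$ or $3$, the twisted surface $(J,\xi)$ and the untwisted surface $X_\xi$;
\item for $H = (\Z/2)^2$, the three surfaces $X_\xi$ with $0 \ne \xi \in H$, each with its non-zero Brauer class.
\end{itemize}
\end{thm}

\noindent Here an isomorphism of Jacobians preserves the zero section and may cover any isomorphism of the base curves. The three surfaces in the last case are distinct in general.

\begin{cor*}
A twisted surface that is bielliptic, or has $K_X$ not numerically trivial, has finitely many partners. If $K_X$ is not numerically trivial and $Y \not\cong X$, then $X$ and $Y$ are partners for some choice of Brauer classes if and only if $X \cong X_\xi$ and $Y \cong X_{\xi'}$ with $\Z\xi_c = \Z\xi'_c$ for all $c$.
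\end{cor*}

Theorem \ref{elliptic_thm}(a) extends Bridgeland's untwisted equivalences \cite{br_ell}, whose construction we adapt. It also extends the dualities of C\u ald\u araru \cite{caldararu} and Donagi and Pantev \cite{dp} for surfaces without multiple fibers, which already give the equivalence between $(J,\xi)$ and $X_\xi$ above. The corresponding problem for genus one curves over a field is studied in \cite{akw} and, with twisting, in \cite{stv}. Our analysis of the support of a kernel follows \cite{bm,kawamata}, parts of which were carried over to twisted sheaves by Martinez Navas \cite{mn}. The idea of factoring an equivalence along the two fibrations of a bielliptic surface was used for untwisted autoequivalences in \cite{potter,tochitani}.

In \S\ref{pairs} we read off the pair $(\xi,\eta)$ from the twisted K-theory of the generic fiber. In \S\ref{fiberwise} we classify the equivalences that preserve an elliptic fibration, and in \S\ref{nontrivial} we deduce Theorem \ref{elliptic_thm}. On a bielliptic surface an equivalence need not preserve any fibration. In \S\ref{bielliptic} we show that it is a composite of two that do, and that only the Albanese fibration produces new partners.

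\section{Pairs of torsors} \label{pairs}

By an \emph{elliptic fibration} we mean a relatively minimal genus one fibration $f\colon X \to C$, with or without a section. Fix one, and fix $\alpha \in \Br(X)$. Let $E$ be the Jacobian of the generic fiber $X_K$, and let $\bar X = X_{\bar K}$.

By Tsen's theorem there is an $\alpha$-twisted line bundle $L$ on $\bar X$. Tensoring with it identifies $K_0(\bar X) = \Z \oplus \Pic(\bar X)$ with the Grothendieck group $K_0(\bar X,\alpha)$ of twisted sheaves. The radical of the Euler form $\chi$ consists of the differences of two points, so we have an exact sequence of $\Gal(\bar K/K)$-modules
\begin{equation} \label{k_seq}
0 \to E(\bar K) \to K_0(\bar X,\alpha) \to N \to 0.
\end{equation}
The lattice $N$ has a basis given by the class $p$ of a point and the class $\ell$ of $L$. The form $\chi$ on $N$ is skew-symmetric, with $\chi(\ell,p) = 1$. The Galois group fixes $p$ and preserves rank, so it acts on $N$ through a continuous homomorphism to $\Z$, hence trivially. Thus we get a connecting map
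\[ \delta\colon N \to H^1(K,E), \]
and we write $\delta_c$ for its composite with restriction to $K_c$. Put
\[ \xi = \delta(p), \qquad \eta = \delta(\ell). \]
Then $\xi$ is the class of the torsor $X_K$, so $X = X_\xi$. Changing $L$ changes $\eta$ by an arbitrary multiple of $\xi$. We say that $(\xi,\eta)$ \emph{represents} $(X,\alpha)$.

\begin{prop} \label{brauer}
The map $\alpha \mapsto \eta$ is an isomorphism
\[ \Br(X) \cong \{ \eta \in H^1(K,E) : (\xi,\eta) \text{ is admissible} \} / \Z\xi. \]
\end{prop}

\begin{proof}
Let $F$ be $K$ or $K_c$. This is a $C_1$ field, so the Hochschild--Serre spectral sequence gives
\[ \Br(X_F) \cong H^1(F,\Pic \bar X) \cong H^1(F,E)/\Z\xi_F. \]
Up to a universal sign, the first map sends $\alpha$ to the class of the cocycle $\sigma \mapsto \sigma L \otimes L^{-1}$, that is, to $\eta_F$. So we must show that a class in $\Br(X_K)$ lies in the subgroup $\Br(X)$ if and only if it vanishes on every $X_{K_c}$.

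If it vanishes on $X_{K_c}$, then its residues along the components of the fiber $X_c$ vanish. If this holds for all $c$, it extends to $X$ by purity. The converse follows from Artin's theorem \cite[Cor.~3.2]{brauer3} that
\begin{equation} \label{artin}
\Br(X \times_C \Spec \O^h_{C,c}) = 0. \qedhere
\end{equation}
\end{proof}

This defines the class $\alpha_\eta$ of the introduction. Taking $\xi = 0$, it also identifies the Tate--Shafarevich group with the Brauer group of the Jacobian fibration.

\begin{rmk} \label{order}
The order of $\xi_c$ is the multiplicity $m_c$ of the fiber $X_c$. Indeed $m_c$ is the index of $X_{K_c}$, which equals the period because $\Br(K_c) = 0$. Note also that $(\xi,\eta)$ and $(-\xi,-\eta)$ give isomorphic twisted surfaces, since they differ by an automorphism of $E$.
\end{rmk}

\section{Fiberwise equivalences} \label{fiberwise}

We first collect some facts about kernels. Then we show that an equivalence preserving a fibration changes the pair by an element of $\SL_2(\Z)$, and finally that every admissible change occurs.

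\subsection{Support of the kernel} \label{support}

Let $X$ be a surface and let
\[ \Phi\colon D^b(Y,\beta) \to D^b(X,\alpha) \]
be an equivalence. By \cite[Thm.~1.1]{cs} it has a kernel $P$, a twisted complex on $Y \times X$, unique up to isomorphism. Since $\Phi$ commutes with Serre functors, uniqueness gives $P \otimes \omega_X[2] \cong P \otimes \omega_Y[\dim Y]$. So $Y$ is a surface and
\begin{equation} \label{serre}
P \otimes \omega_X \cong P \otimes \omega_Y.
\end{equation}
For the same reason, $\omega_X$ and $\omega_Y$ have the same order.

Write $P_y = \Phi(\O_y)$, and let $Z \subset Y \times X$ be the support of $P$. Its fiber $Z_y \subset X$ is the support of $P_y$, and its fiber $Z^x \subset Y$ is the support of $\Phi^{-1}(\O_x)$. We will use the following.

\begin{enumerate}
\item[(i)] \emph{Each $Z_y$ and each $Z^x$ is non-empty and connected.} They support indecomposable objects.
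\smallskip

\item[(ii)] \emph{For every irreducible curve $T \subset Z$ we have $K_X.T = K_Y.T$.} On the normalization of $T$ the Brauer classes vanish, and the derived pullback of $P$ has a cohomology sheaf of positive rank. Apply \eqref{serre} and take determinants.
\smallskip

\item[(iii)] \emph{If $y \ne y'$ and $Z_y \cap Z_{y'}$ is finite, then it is empty.} It is the support of $R\mathcal Hom(P_y,P_{y'})$, which has no hypercohomology.
\smallskip

\item[(iv)] \emph{The cohomology sheaves $F^i$ of $P_y$ satisfy $F^i \otimes \omega_X \cong F^i$ and}
\[ \textstyle\sum_i \dim \Ext^1(F^i,F^i) \le 2. \]
The first claim follows from \eqref{serre}. For the second, use the spectral sequence $\bigoplus_i \Ext^j(F^i,F^{i+k}) \Rightarrow \Ext^{j+k}(P_y,P_y)$. It is concentrated in $0 \le j \le 2$, so the term $(j,k) = (1,0)$ survives.
\smallskip

\item[(v)] \emph{The set of $y$ for which $P_y$ is a sheaf placed in a given degree is open, and over this set $P$ is a sheaf in that degree, flat over $Y$.} This is the usual flatness criterion \cite[Lem.~3.31]{huybrechts}, which is \'etale local.
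\end{enumerate}

We will also need the converse criterion of Bondal, Orlov, and Bridgeland \cite{br_equiv}, in the twisted form \cite[Thm.~3.2.1]{caldararu}. It says that a kernel $P$ between smooth projective varieties gives an equivalence if each $P_y$ is simple, $P_y \otimes \omega_X \cong P_y$, and $\Ext^i(P_y,P_{y'}) = 0$ unless $y = y'$ and $0 \le i \le \dim Y$.

\begin{prop} \label{point}
If some $Z_y$ is a point, then $(X,\alpha) \cong (Y,\beta)$.
\end{prop}

\begin{proof}
The set $U$ of such $y$ is open. For $y \in U$, the object $P_y$ is simple and has no negative self-extensions, so it is a shift of a skyscraper sheaf \cite[Lem.~4.5]{huybrechts}. By (v), over $U$ the kernel is a shift of a twisted line bundle on the graph of a morphism $\varphi\colon U \to X$. The existence of this line bundle says that $\varphi^*\alpha = \beta|_U$. By (iii), $\varphi$ is injective, hence birational.

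Let $W$ be a resolution of the closure of the graph, with projections $\pi_X$ and $\pi_Y$, and write
\[ K_W = \pi_X^* K_X + R = \pi_Y^* K_Y + S. \]
Here $R$ and $S$ are effective, and their supports are the exceptional loci of the two projections. They are numerically equivalent by (ii), so the negativity lemma, applied to each projection, gives $R = S$. Thus $\pi_X$ and $\pi_Y$ contract the same curves, and $\varphi$ extends to an isomorphism. It matches the Brauer classes because $\Br(Y) \to \Br(U)$ is injective.
\end{proof}

\subsection{From equivalences to matrices}

\begin{prop} \label{matrix}
Let $f\colon X \to C$ be a morphism whose general fiber is a smooth connected curve of genus one. Suppose that every $Z_y$ is one-dimensional and lies in a fiber of $f$. Then $f$ is relatively minimal, there is an elliptic fibration $g\colon Y \to C$, and $\Phi$ induces an isomorphism between the sequences \eqref{k_seq} for $(Y,\beta)$ and $(X,\alpha)$. It is an isomorphism of elliptic curves on the left, and preserves $\chi$ on the right. In particular, $(X,\alpha)$ and $(Y,\beta)$ are represented by pairs in the same $\SL_2(\Z)$-orbit.
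\end{prop}

\begin{proof}
The image of $Z$ in $Y \times C$ is closed and maps bijectively to $Y$, so it is the graph of a morphism $g$. If $X_c$ is smooth, then $Z_y = X_c$ for all $y \in Y_c$, so $Z^x = Y_c$ for all $x \in X_c$. By (i) and (ii), the general fiber of $g$ is therefore connected of genus one.

No $Z^x$ is a point, for otherwise $\Phi^{-1}(\O_x)$ would be a shift of some $\O_y$, and $Z_y$ would be a point. So every $Z^x$ is a connected curve in a fiber of $g$. Now let $T$ be a component of a fiber of $f$, and choose $x \in T$ lying on no other component. Then $x$ lies on some $Z_y$, which must contain $T$, so $K_X.T = 0$ by (ii). Thus $f$ is relatively minimal, and by symmetry so is $g$.
\medskip

Let $C^\circ \subset C$ be the open set over which $f$ and $g$ are smooth, let $Y^\circ = g^{-1}(C^\circ)$, and take $y \in Y^\circ$ lying over $c$. A non-zero cohomology sheaf $F$ of $P_y$ is supported on $X_c$, so $\chi(F,F) = 0$. By (iv) and Serre duality,
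\[ \dim \Ext^1(F,F) = 2 \dim \Hom(F,F) \ge 2, \]
so there is only one such $F$. After a shift we may thus assume, by (v), that over $Y^\circ$ the kernel is a flat family of sheaves.

A local equation of $c \in C$ acts on the simple sheaf $P_y$ nilpotently, hence by zero. So $P_y$ is a simple sheaf on the smooth curve $X_c$, of positive rank, hence a vector bundle. Because $P$ is flat over the reduced scheme $Y^\circ$, it follows that $P$ is annihilated by the ideal of $Y^\circ \times_C X$, and is a twisted vector bundle on that fiber product.

For distinct $y,y' \in Y_c$ there are no non-zero maps between $P_y$ and $P_{y'}$ in either direction, so $\Ext^*_{X_c}(P_y,P_{y'}) = 0$ by Serre duality on $X_c$. This vanishing and the simplicity of $P_y$ are open conditions that hold at all closed points, so they also hold over $\bar K$. By the criterion recalled above, $P$ gives an equivalence
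\[ D^b(\bar Y,\beta) \to D^b(\bar X,\alpha). \]
Its kernel is defined over $K$, so the induced map on $K_0$ is a Galois-equivariant isometry. On the radicals it is given by
\[ y - y' \mapsto \det P_y \otimes (\det P_{y'})^{-1}. \]
This is a bijective homomorphism of elliptic curves over $K$, hence an isomorphism. On the lattices $N$ it preserves $\chi$, so its matrix in the bases $(p,\ell)$ has determinant $1$, and it commutes with $\delta$.
\end{proof}

\subsection{From matrices to equivalences}

Keep the notation of \S\ref{pairs}, and fix a locally free $\alpha$-twisted sheaf $V$ on $X$, of rank $s > 0$. A class in $N$ is determined by its rank and by $\chi(V,-)$. We use these two numbers to speak of the class of a twisted sheaf on any smooth fiber.

\begin{prop} \label{existence}
Let $v \in N$ be a primitive class of rank $r > 0$ such that $\delta_c(v)$ generates $\Z\xi_c$ for all $c$. Then there is an equivalence $\Phi\colon D^b(Y,\beta) \to D^b(X,\alpha)$ as in Proposition \ref{matrix} that takes the class of a point to $v$.
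\end{prop}

\begin{proof}
Let $e = \chi(V,v)$. After tensoring $V$ with a power of an ample line bundle, we may assume that $e \ne 0$. For a one-dimensional twisted sheaf $F$ on $X$, let $[F]$ be its support cycle. Given an ample class $h$, define its slope to be $\chi(V,F)/h.[F]$. We consider the sheaves with
\begin{equation} \label{invariants}
[F] \equiv r \mathfrak f, \qquad \chi(V,F) = e,
\end{equation}
where $\mathfrak f$ is the numerical class of a fiber. They are supported on fibers.

There are only finitely many numerical classes $D$ such that $D$ and $r\mathfrak f - D$ are both effective. If $D$ is not proportional to $\mathfrak f$, then $e\,(h.D)/(r\,h.\mathfrak f)$ is a bounded, non-constant function of the ample class $h$. Choose $h$ so that it is not an integer for any such $D$.
\medskip

\noindent \emph{Claim}. A semistable sheaf satisfying \eqref{invariants} is stable.
\medskip

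If not, it has a stable proper subsheaf $F'$ of the same slope. By the choice of $h$, there is a rational number $0 < \lambda < 1$ with
\[ [F'] \equiv \lambda r \mathfrak f, \qquad \chi(V,F') = \lambda e. \]
Being stable, $F'$ is supported on a single fiber $X_c$. Zariski's lemma gives $[F'] = \lambda r X_c$ as cycles, so
\begin{equation} \label{integral}
\lambda r m_c \in \Z.
\end{equation}

By \eqref{artin} there is a twisted line bundle $L_c$ on $X \times_C \Spec \O^h_{C,c}$. Its class $\ell_c \in N$ satisfies $\delta_c(\ell_c) = 0$. Write
\[ v = r\ell_c + dp. \]
Then $d$ is prime to $r$ because $v$ is primitive. It is also prime to $m_c$, by Remark \ref{order}, because $\delta_c(v) = d\xi_c$ generates $\Z\xi_c$.

Let $k$ be the fiber degree of the untwisted bundle $V \otimes L_c^{-1}$. Riemann--Roch on the generic fiber and on the support of $F'$ gives
\[ e = sd - rk, \qquad \lambda e = s\,\chi(L_c,F') - \lambda rk. \]
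Hence $\lambda d = \chi(L_c,F')$ is an integer. Together with \eqref{integral} this forces $\lambda \in \Z$, a contradiction. The claim is proved.
\medskip

It follows that the stable sheaves satisfying \eqref{invariants} have a projective moduli scheme $M$, with tangent spaces $\Ext^1(F,F)$. See \cite{yoshioka}, or apply \cite[Thm.~4.7]{simpson} to modules over $\mathcal End(V)$. Universal families exist \'etale locally, and they glue to a twisted universal sheaf $P$ as in \cite[\S3.3]{caldararu}. By \cite{atiyah}, the stable bundles of class $v$ on $\bar X$ are parametrized by a curve. Spreading them out, we find an irreducible component $Y$ of $M$ of dimension at least $2$.

Let $y \in Y$. Since $\omega_X$ has degree zero on every component of every fiber, $P_y \otimes \omega_X$ is stable of the same slope as $P_y$. So
\[ \dim \Ext^2(P_y,P_y) = \dim \Hom(P_y, P_y \otimes \omega_X) \le 1. \]
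As $\chi(P_y,P_y) = 0$, we get $\dim \Ext^1(P_y,P_y) \le 2$, and equality must hold. Thus $M$ is smooth of dimension $2$ along $Y$, and $P_y \otimes \omega_X \cong P_y$.

For $y \ne y'$, stability and Serre duality now show that $\Hom(P_y,P_{y'})$ and $\Ext^2(P_y,P_{y'})$ vanish, and then so does $\Ext^1$ because $\chi(P_y,P_{y'}) = 0$. Hence $P$ gives an equivalence $D^b(Y,\beta) \to D^b(X,\alpha)$ for some $\beta \in \Br(Y)$. It satisfies the hypothesis of Proposition \ref{matrix}, and takes the class of a point to $v$ by \eqref{invariants}.
\end{proof}

\section{Non-trivial canonical class} \label{nontrivial}

\begin{proof}[Proof of Theorem \ref{elliptic_thm}]
(a) Take $(X,\alpha) = (X_\xi,\alpha_\eta)$. By hypothesis,
\[ (\xi',\eta') = (\delta(v),\delta(w)) \]
for a basis $v,w$ of $N$ with $\chi(w,v) = 1$. Since this pair is admissible, $\delta_c(v)$ generates $\delta_c(N) = \Z\xi_c$ for all $c$. By Remark \ref{order} we may change the sign of both $v$ and $w$, so either $v = p$ or $v$ has positive rank.

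If $v = p$, then $\xi' = \xi$ and $\eta' \equiv \eta \pmod \xi$, so there is nothing to prove. Otherwise Proposition \ref{existence} gives a partner whose basis $(p,\ell)$ is sent to $(v, w + jv)$ for some $j \in \Z$. This partner is $(X_{\xi'},\alpha_{\eta'})$.
\medskip

(b) Use the notation of \S\ref{support}. A numerically trivial canonical bundle on a surface is torsion, so $K_Y$ is not numerically trivial either. By (ii), no $Z_y$ is all of $X$ and no $Z^x$ is all of $Y$. By Proposition \ref{point}, we may assume that every $Z_y$ is a connected curve.

Fix any $y$, and choose a point $x_i$ on each component of $Z_y$. A general $y'$ lies in none of the $Z^{x_i}$, so $Z_{y'}$ has no component in common with $Z_y$. By (iii), the two are disjoint.

Over a dense open subset of $Y$, the reduced curves $Z_y$ form a flat family. So we can find three of them that are pairwise disjoint and have the same cohomology class. By \cite[Thm.~2.1]{totaro}, three such connected divisors are positive rational multiples of fibers of a morphism $f\colon X \to C$ with connected fibers. The general fiber has genus one by (ii). Every $Z_y$ has intersection number zero with a fiber, by the previous paragraph, so it lies in a fiber. Now apply Proposition \ref{matrix}.
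\end{proof}

\begin{proof}[Proof of the corollary]
The bielliptic case is contained in Theorem \ref{bielliptic_thm}, proved below. If $K_X$ is not numerically trivial, then $X$ has at most one elliptic fibration, because the canonical bundle formula makes $K_X$ a non-zero multiple of its fiber class. Finiteness follows because $\xi$ and $\eta$ generate a finite group.

For the second statement, two pairs in the same orbit generate the same subgroup of $H^1(K_c,E)$, so if both are admissible then $\Z\xi_c = \Z\xi'_c$. Conversely, if this holds for all $c$, then $(\xi,\xi')$ and $(\xi',-\xi)$ are admissible and lie in the same orbit.
\end{proof}

\section{Bielliptic surfaces} \label{bielliptic}

We recall the structure of a bielliptic surface from \cite[Ch.~VI]{beauville}. It is a quotient $X = (A \times B)/G$, where $A$ and $B$ are elliptic curves, and $G$ is a finite group of translations of $A$ acting faithfully on $B$ with $B/G = \PP^1$. The linear part of the action on $B$ is a surjection $G \to \mu_n$ with $n \in \{2,3,4,6\}$, and $n$ is the order of $\omega_X$. There are two elliptic fibrations
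\[ a\colon X \to C = A/G, \qquad b\colon X \to B/G = \PP^1, \]
whose fibers span $H^2(X,\Q)$. The first is the Albanese map and is smooth. We have $h^1(\O_X) = 1$, and there are no curves of negative self-intersection.

We examine the two fibrations in turn, and then show that they account for every equivalence.

\subsection{The Albanese fibration}

The Jacobian of $a$ is $J = (A \times B)/G$, where now $G$ acts on $B$ through $\mu_n$. Since $H^2(\O_J) = 0$, the group $\Br(J)$ is the torsion in $H^3(J,\Z) \cong H_1(J,\Z)$. As $J \to C$ has a section, this gives
\begin{equation} \label{br_J}
\Br(J) \cong \Lambda/(1-\zeta)\Lambda =
\begin{cases}
(\Z/2)^2 & n = 2 \\
\Z/3 & n = 3 \\
\Z/2 & n = 4 \\
0 & n = 6,
\end{cases}
\end{equation}
where $\Lambda = H_1(B,\Z)$ and $\zeta$ generates $\mu_n$.

\begin{prop} \label{albanese}
The twisted surfaces obtained from $(X,\alpha)$ by applying Theorem \ref{elliptic_thm}(a) to the fibration $a$ are the $(X_{\xi'},\alpha_{\eta'})$ for which $\xi'$ and $\eta'$ generate $H(X,\alpha)$. Each of these is bielliptic, with Albanese map $X_{\xi'} \to C$.
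\end{prop}

\begin{proof}
Since $a$ is smooth, $\xi_c = 0$ for all $c$, so $\eta_c = 0$ as well. Thus every pair in $H = H(X,\alpha)$ is admissible. By \eqref{br_J}, $H$ is cyclic or $(\Z/2)^2$, and in either case $\SL_2(\Z)$ acts transitively on its generating pairs.

The canonical bundle of $X_{\xi'}$ has order $n > 1$, by \S\ref{support}, so this surface is Enriques or bielliptic. It maps onto the genus one curve $C$ with connected fibers, so it is bielliptic and this is its Albanese map.
\end{proof}

\subsection{The other fibration}

\begin{prop} \label{other}
Every twisted surface obtained from $(X,\alpha)$ by applying Theorem \ref{elliptic_thm}(a) to the fibration $b$ is isomorphic to $(X,\alpha)$.
\end{prop}

\begin{proof}
Now $K = \C(\PP^1)$, and the Jacobian of the generic fiber is the constant curve $A$. Since $A(K_c)$ is divisible, the Kummer sequence identifies $H^1(K_c,A)$ with the torsion subgroup of $A$, by evaluation on a loop around $c$. We need two facts about a class $\theta \in H^1(K,A)$. First, it is determined by the $\theta_c$, by Proposition \ref{brauer}, because $\Br(A \times \PP^1) = 0$. Second,
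\begin{equation} \label{sum}
\textstyle\sum_c \theta_c = 0,
\end{equation}
because $\theta$ lifts to some $H^1(K,A[m])$, and so comes from a homomorphism to $A[m]$ from the fundamental group of a punctured sphere.

Let $(\xi,\eta)$ represent $(X,\alpha)$ with respect to $b$, and let $(\xi',\eta')$ be an admissible pair in the same orbit. The multiplicities of the multiple fibers are the ramification indices of $B \to \PP^1$, namely
\[ (2,2,2,2), \quad (3,3,3), \quad (2,4,4), \quad \text{or} \quad (2,3,6). \]
Since $\xi'_c$ generates $\Z\xi_c$, we have $\xi'_c = \pm\xi_c$ for every $c$. In the first case this gives $\xi' = \xi$. In the other cases, after replacing $(\xi',\eta')$ by its negative, we may assume that $\xi'_c = \xi_c$ at two of the three points. Then \eqref{sum} gives equality at the third, so again $\xi' = \xi$.

Let $\Gamma$ be the group generated by $\xi$ and $\eta$. It embeds in $\bigoplus_c \Z\xi_c$, so its exponent is the order of $\xi$. Hence $\Gamma$ is the direct sum of $\Z\xi$ and a cyclic group whose order divides that of $\xi$, and
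\[ \xi \wedge -\colon \Gamma/\Z\xi \to \textstyle\bigwedge^2 \Gamma \]
is an isomorphism. But $\SL_2(\Z)$ preserves $\xi \wedge \eta$, so $\eta' \equiv \eta \pmod \xi$.
\end{proof}

\subsection{Parity}

To locate the support of $P_y$ from its numerical class, we need to know that it is a sheaf.

\begin{prop} \label{parity}
Let $X$ be bielliptic and $\alpha \in \Br(X)$. Then $\chi(F,F)$ is even for every $F \in D^b(X,\alpha)$. Moreover, every equivalence $D^b(Y,\beta) \to D^b(X,\alpha)$ takes skyscraper sheaves to shifts of sheaves.
\end{prop}

\begin{proof}
The bundle $\omega_X$ comes from a character of $G$, so it is pulled back from a line bundle of degree zero on $A/G$. Thus $c_1(X) = 0$ in integral cohomology. In particular $X$ is spin, and its Todd class equals its $\hat A$-class.

The Euler form is symmetric, so $\chi(F,F)$ modulo $2$ is additive in $F$. We may therefore assume that $F$ is locally free, say of rank $r$. The structure group of $\mathcal End(F)$ reduces to $\mathrm{PU}(r)$, so it is the complexification of a real vector bundle. On a spin 4-manifold, the $\hat A$-genus with coefficients in such a bundle is even \cite{ah}. This number is $\chi(F,F)$.
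\medskip

Now let $F$ be a non-zero cohomology sheaf of $P_y$. Since $F \otimes \omega_X \cong F$,
\[ \dim \Ext^1(F,F) = 2\dim \Hom(F,F) - \chi(F,F), \]
which is even. It is also non-zero. If $F$ has positive rank, then the trace splits off a copy of $H^1(\O_X)$. If $F$ has rank zero, then $\chi(F,F) = -[F]^2 \le 0$. So $\dim \Ext^1(F,F) \ge 2$, and by (iv) there is only one such $F$.
\end{proof}

\subsection{Factoring an equivalence}

\begin{proof}[Proof of Theorem \ref{bielliptic_thm}]
The condition is sufficient by Proposition \ref{albanese}. For necessity, let $\Phi\colon D^b(Y,\beta) \to D^b(X,\alpha)$ be an equivalence. By Proposition \ref{parity} and (v), after a shift the $P_y$ form a flat family of sheaves.

Suppose first that they have rank zero. If they are supported at points, then $(Y,\beta) \cong (X,\alpha)$ by Proposition \ref{point}. If not, then
\[ [P_y]^2 = -\chi(P_y,P_y) = 0, \]
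so $[P_y]$ is proportional to the fiber class of $a$ or of $b$, independently of $y$. Then every $Z_y$ lies in a fiber of that fibration, and Proposition \ref{matrix} applies. We conclude by Proposition \ref{albanese} or Proposition \ref{other}.
\medskip

Suppose next that the $P_y$ have positive rank. Form the lattice $N$ for the fibration $a$, let $u \in N$ be the class of the restriction of $P_y$ to the generic fiber, and let $v$ be the primitive class of which $u$ is a positive multiple. Since $a$ is smooth, the local conditions in Proposition \ref{existence} are empty. So we get an equivalence
\[ \Psi\colon D^b(X',\alpha') \to D^b(X,\alpha) \]
that takes a point $x'$ to a bundle of class $v$ on a fiber of $a$. By Proposition \ref{albanese}, $X'$ is bielliptic, with the same Jacobian $J$ and with $H(X',\alpha') = H(X,\alpha)$. The rank of $\Psi^{-1}(P_y)$ is
\[ \chi(\Psi^{-1}(P_y),\O_{x'}) = \chi(P_y,\Psi(\O_{x'})) = \chi(u,v) = 0. \]
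So the first case applies to $\Psi^{-1} \circ \Phi$, and the condition is necessary.
\medskip

It remains to list the generating pairs of a given $H$, taking $\eta$ modulo $\xi$ and the pair up to sign. If $H = 0$ there is only $(0,0)$. If $H = \Z\xi$ has order $2$ or $3$, there are $(0,\xi)$ and $(\xi,0)$. If $H = (\Z/2)^2$, then $\xi$ is any of the three non-zero elements, and $\eta$ is the non-zero element of $H/\Z\xi = \Br(X_\xi)$.
\end{proof}

\begin{rmk}
In the second case $J$ and $X_\xi$ are not homeomorphic, because the torsion subgroups of $H^3(-,\Z)$ are $\Br(J)$ and $\Br(J)/\Z\xi$.

In the third case the three surfaces are pairwise non-isomorphic whenever the only automorphisms of the elliptic curve $B$ are $\pm 1$. Indeed, an isomorphism $X_\xi \cong X_{\xi'}$ preserves the Albanese fibrations, so it induces an automorphism of $J$ taking $\xi$ to $\xi'$. This acts on $\Lambda$ by $\pm 1$, hence trivially on $\Br(J) \cong \Lambda/2\Lambda$.
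\end{rmk}

\end{document}
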